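# Pathwise moment duality under interactive neutral reproduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baake, Cordero and Dopmeyer proved a factorial moment duality for a Moran model in which neutral reproduction requires a fit partner. Their duality holds in expectation only. We construct an ordered particle system, with the same type-count process, on which it holds pathwise, simultaneously for all initial types, sample sizes and times. We do this for interactions of arbitrary order, under a condition that cannot be weakened. We also determine exactly which factorial moment dualities can be made pathwise in this way. Finally, we give an explicit infinite lookdown construction for every Wright–Fisher type diffusion that has a moment dual and whose drift and resampling rate are $C^1$. In it, pairwise branching of the dual is caused by level-dependent deaths of unfit individuals.

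## 1. The model and previous results

A population consists of $N\ge2$ individuals of type $1$ (unfit) or $0$ (fit). Each individual initiates the following events, with all sampling uniform and with replacement.

- At rate $r/2$ it is replaced by the offspring of a sampled parent.
- At rate $\kappa_m/2$ it samples a parent and $m$ partners. It is replaced by the parent's offspring if at least one partner is fit.
- At rate $s_m$ it samples $m$ individuals and becomes fit if one of them is fit.
- At rate $u_e$ it mutates to type $e\in\{0,1\}$.

The sequences $(\kappa_m)_{m\ge1}$ and $(s_m)_{m\ge1}$ are nonnegative and summable. With $x=i/N$, the number $i$ of unfit individuals jumps up and down at rates
$$
\begin{aligned}
\lambda_i&=\tfrac12 i(1-x)g(x)+u_1(N-i),\\
\mu_i&=\tfrac12 i(1-x)g(x)+u_0i+i\sum_m s_m(1-x^m),
\end{aligned}\tag{1}
$$
where
$$
g(x)=r+\sum_{m\ge1}\kappa_m(1-x^m).\tag{2}
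$$

The best previous results are the following.

- Baake, Esercito and Hummel [2] proved factorial moment duality for constant $g$.
- Baake, Cordero and Dopmeyer [1] proved it for one partner, that is, for $\kappa_1=\kappa$ and $\kappa_m=0$ for $m\ge2$. The dual then has pairwise branching. Their "Frankenstein" proof recombines different realisations of the ancestry. They stress that their duality does not hold pathwise, and that no particle picture matching the forward and backward evolutions is known.
- González Casanova, Pardo and Pérez [9, Theorem 2] proved by a generator calculation a moment duality between branching processes with pairwise interactions and a class of jump-diffusions. The one-partner diffusion is also treated in [7].
- González Casanova, Offenstadt and Siri-Jégousse [8] derive moment dualities from random maps in which each individual takes the minimum type of a set of potential ancestors. Their lookdown theorem covers multiple mergers and frequency-dependent selection, but has constant $g$ and no pairwise branching.

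We strengthen the main theorem of [1] in its conclusion, which becomes pathwise, and in its hypothesis, which becomes optimal.

## 2. Definitions and results

Put $[n]=\{1,\dots,n\}$ and $H_n(i)=i^{\underline n}/N^{\underline n}$ for $0\le n\le N$, where $i^{\underline n}$ is the falling factorial. Put $H_\Delta=0$. We order the states as $0<\dots<N<\Delta$ and read $N+1$ as $\Delta$.

Let $X$ be any Markov chain on $\{0,\dots,N\}$, with generator $L$. A *factorial moment dual* of $X$ is a Markov chain $Z$ on $\{0,\dots,N,\Delta\}$ with
$$
\mathbb E_i[H_n(X_t)]=\mathbb E_n[H_{Z_t}(i)].\tag{3}
$$
Since $H_0,\dots,H_N$ is a basis, there are unique real numbers $q(n,m)$, for $m\in\{0,\dots,N,\Delta\}\setminus\{n\}$, with
$$
LH_n=\sum_{m\ne n}q(n,m)(H_m-H_n).\tag{4}
$$
A dual exists if and only if these numbers are all nonnegative, and they are then its rates.

Now place the individuals on levels $1,\dots,N$. For $\xi\in\{0,1\}^N$ let $|\xi|$ be the number of ones. Let $U(i,\cdot)$ be the uniform law on $\{|\xi|=i\}$. Put
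$$
E_A=\{\xi:\xi_k=1\text{ for all }k\in A\},\qquad E_n=E_{[n]},\qquad E_\Delta=\varnothing .
$$

**Definition.** A *representation* of $L$ is a family of maps $F:\{0,1\}^N\to\{0,1\}^N$ with rates $\rho_F>0$, such that the generator $\mathcal Gf=\sum_F\rho_F(f\circ F-f)$ satisfies $U\mathcal G=LU$. A map $F$ is *ancestral* if for every $n$ there is $\hat F(n)\in\{0,\dots,N,\Delta\}$ with $F^{-1}(E_n)=E_{\hat F(n)}$. A *pathwise lookdown* is a representation by ancestral maps.

Given a pathwise lookdown, apply each $F$ at the times of an independent Poisson process of rate $\rho_F$. If $F_1,\dots,F_k$ occur, in this order, in $(t-s,t]$, set
$$
\Phi_{t-s,t}=F_k\circ\dots\circ F_1,\qquad Z^{t,n}_s=\hat F_1\circ\dots\circ\hat F_k(n).
$$
Then, for all $\xi$, $n$ and $s\le t$ simultaneously,
$$
\Phi_{t-s,t}(\xi)\in E_n\iff \xi\in E_{Z^{t,n}_s}.\tag{P}
$$
In words, the lowest $n$ individuals are unfit at time $t$ exactly when the lowest $Z^{t,n}_s$ individuals were unfit at time $t-s$. The chain $Z^{t,n}$ is read off the Poisson marks without looking at any types.

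We use the Rogers–Pitman criterion [12]. Let $(\xi_t)$ have semigroup $T_t$, and let $K$ be a Markov kernel with $K(y,\cdot)$ carried by $\gamma^{-1}(y)$ for a measurable map $\gamma$. Suppose $KT_t=P_tK$ for a Markov semigroup $P_t$, and $\xi_0\sim K(y,\cdot)$. Then $\gamma(\xi_t)$ is Markov with semigroup $P_t$, and $\xi_t$ has law $(P_tK)(y,\cdot)$.

Hence, if $\xi_0\sim U(i,\cdot)$ is independent of the marks, then $\xi_t=\Phi_{0,t}(\xi_0)$ is exchangeable and $(|\xi_t|)$ is a copy of $X$. Since $U\mathbf 1_{E_n}=H_n$, we have
$$
LH_n=\sum_F\rho_F(H_{\hat F(n)}-H_n),
$$
so $Z^{t,n}$ has the rates $q$. The duality (3) is the expectation of (P).

A representation reproduces the type-count process and the law of a random sample. We make no claim about the original pedigree.

Call a map *$K$-local* if it is a fixed permutation of the levels followed by a rule that reads and alters at most $K$ fixed levels. Let $p^n_{m,j}$ be the probability that $m$ uniform draws from $[N]$ hit exactly $j$ distinct elements outside $[n]$.

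**Theorem 1.** Suppose $\kappa_1\ge\kappa_2\ge\cdots$ and put $c_m=\kappa_m-\kappa_{m+1}$. For every $N\ge2$, the chain (1) has a pathwise lookdown. Its dual jumps from $n$ to
$$
\begin{array}{ll}
n-1&\text{at rate }\ \dfrac1N\dbinom n2\, g\Big(\dfrac{n-1}N\Big)+u_1n,\\[8pt]
n+j&\text{at rate }\ \dfrac{\binom n2}{N-n+1}\displaystyle\sum_m c_m\,p^{n-1}_{m+1,j+1}+n\sum_m s_m\,p^n_{m,j}\qquad(j\ge1),\\[8pt]
\Delta&\text{at rate }\ u_0n .
\end{array}
$$
If $\kappa_m=s_m=0$ for $m>M$, all maps can be taken $(M+2)$-local.

For one partner, $c_1=\kappa$ and $p^{n-1}_{2,2}=(N-n+1)(N-n)/N^2$, so these are the rates of [1]. Taking expectations in (P) gives the main theorem of [1].

**Theorem 2.** Fix $N\ge2$.

(a) A Markov chain on $\{0,\dots,N\}$ has a pathwise lookdown if and only if it has a stochastically monotone factorial moment dual. For $N=3$ there is a birth–death chain whose dual exists but is not monotone.

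In (b) and (c), consider an arbitrary neutral birth–death chain: $\lambda_i=\mu_i=\frac i2\varphi(i)$ with $\varphi\ge0$ and $\varphi(N)=0$. Write $\varphi(i)=\sum_{k=0}^{N-1}d_k\binom{i-1}k$ for $1\le i\le N$.

(b) The chain has a factorial moment dual if and only if $d_k\ge0$ for all $k\ge2$. In that case it has a pathwise lookdown.

(c) The chain has a representation in which $F^{-1}(E_A)$ is empty or of the form $E_B$, for every $F$ and *every* $A\subseteq[N]$, if and only if $\varphi(i)$ is proportional to $N-i$.

Part (c) explains the obstruction met in [1]. Among neutral birth–death chains, only the classical Moran model allows pathwise duality for all subsets of individuals. Asking for it on one nested sequence of samples removes the obstruction.

For the infinite population, let $g,b\in C^1[0,1]$ satisfy $g\ge0$ and $b(0)\ge0\ge b(1)$. By the Yamada–Watanabe theorem,
$$
dX_t=b(X_t)\,dt+\sqrt{X_t(1-X_t)g(X_t)}\,dB_t\tag{5}
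$$
has a unique $[0,1]$-valued solution. Its generator is $\mathcal Lf=bf'+\frac12x(1-x)gf''$.

**Theorem 3.** The following are equivalent.

(i) $X$ has a moment dual: $\mathbb E_x[X_t^n]=\mathbb E_n[x^{Z_t}]$ for a Markov chain $Z$ on $\mathbb N_0\cup\{\Delta\}$, where $x^\Delta=0$.

(ii) Along some sequence $N\to\infty$ there are generators $L_N$ on $\{0,\dots,N\}$, each with a factorial moment dual, such that $L_NH_n(\lfloor Nx\rfloor)\to\mathcal Lx^n$ for all $n$ and all $x\in(0,1)$.

(iii) The function $g$ has the form (2) with $r\ge0$ and $\kappa_1\ge\kappa_2\ge\dots\ge0$, and
$$
b(x)=\theta_1(1-x)-\theta_0x-\sum_m\sigma_mx(1-x^m),
$$
where $\theta_0,\theta_1,\sigma_m\ge0$ and $\sum_m m(\kappa_m+\sigma_m)<\infty$.

(iv) There is a random flow $(\Phi_{s,t})$ on $\{0,1\}^{\mathbb N}$, with stationary independent increments, that has two properties. First, almost surely (P) holds for all $\xi,n,s,t$, with Markov chains $Z^{t,n}$ determined by the flow. Second, if $\xi_0$ is i.i.d. Bernoulli$(x)$ and independent of the flow, then $\Phi_{0,t}(\xi_0)$ is exchangeable and its frequency of ones has the finite-dimensional distributions of $X$ started at $x$.

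The implication (iii)⇒(i) is contained in [9], under a weaker moment assumption. What we add is the converse, the finite-population models in (ii), and the flow in (iv).

The flow is explicit (Section 6). For $dX=\sqrt{X(1-X)(1-\kappa X)}\,dB$ with $0\le\kappa\le1$, the equation that motivates [1], it is as follows.

> For each pair of levels $i<j$, the individual at level $i$ inserts an offspring at level $j$, at rate $1$ if it is unfit and at rate $1-\kappa$ if it is fit. An unfit individual at level $j$ dies at rate $\kappa(j-1)$, and those above it move down.

The pairwise branching rate $\kappa\binom n2=\sum_{j\le n}\kappa(j-1)$ is thus the rate of death marks on the lowest $n$ levels.

**Corollary 4.** Let $g\ge0$ be any continuous function on $[0,1]$. Suppose the neutral chain $\lambda_i=\mu_i=\frac12i(1-x)g(x)$ has a factorial moment dual for infinitely many $N$. Then $g$ has the form (2) with $r\ge0$ and $\kappa_1\ge\kappa_2\ge\dots\ge0$.

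So Theorem 1 covers every neutral interaction for which the duality can hold at all population sizes. For example, $g=1-x^2$ has $d_2=(12-2N)/N^3$, and hence no dual for $N\ge7$.

**Credit for methods.** Insertion on levels comes from Donnelly and Kurtz [6], and selection by deaths on levels from Bah and Pardoux [3]. Reordering lines after each event is an idea of the pruned lookdown ancestral selection graph [11]. Section 3 combines pathwise Siegmund duality [4, 13] with the Diaconis–Fill coupling [5]. See [10] for relations between duality and intertwining.

## 3. Proof of Theorem 2(a)

**Necessity.** The sets $E_0\supset\dots\supset E_N\supset E_\Delta$ are strictly decreasing, so each $\hat F$ is nondecreasing. Hence $Z^{t,n}_s$ is nondecreasing in $n$, and the dual is stochastically monotone.

**Sufficiency.** Suppose a dual $Z$ exists. Put $q(n,n)=-\sum_{m\ne n}q(n,m)$. For $0\le n,y\le N$ put
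$$
S(n,y)=\sum_{m\le y}q(n,m),\qquad S(\Delta,y)=0,\qquad R(y,n)=S(n,y)-S(n+1,y).
$$
If $Z$ is monotone and $y\ne n$, then $\mathbb P_n(Z_t\le y)-\mathbb P_{n+1}(Z_t\le y)$ is nonnegative and vanishes at $t=0$. Differentiating gives
$$
R(y,n)\ge0\qquad(y\ne n).\tag{6}
$$
From here on we use only (6) and the nonnegativity of the dual rates.

Let $\ell(\xi)$ be the number of leading ones of $\xi$, so that $E_n=\{\ell\ge n\}$. The law of $\ell$ under $U(i,\cdot)$ is $\Lambda(i,y)=H_y(i)-H_{y+1}(i)$. Since $H_m=\sum_{y\ge m}\Lambda(\cdot,y)$, equation (4) reads $LH_n=\sum_y\Lambda(\cdot,y)S(n,y)$. Therefore
$$
L\Lambda=\Lambda R .
$$
Also $\sum_{n'\ge n}R(y,n')=S(n,y)$ and $S(0,y)=0$. By (6), $R$ is a generator.

For large $c$, the matrices $A=I+L/c$ and $P=I+R/c$ are stochastic, and $A\Lambda=\Lambda P$. Moreover,
$$
P(y,\{n,\dots,N\})-P(y-1,\{n,\dots,N\})=\mathbf 1_{\{y=n\}}+q(n,y)/c,
$$
which is nonnegative for large $c$. The quantile coupling therefore gives a random nondecreasing map $f$ of $\{0,\dots,N\}$ with $f(y)\sim P(y,\cdot)$ for each $y$.

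Define a random map $F$ as follows. First draw $f$. Then, independently for each $\xi$, draw $F(\xi)$ from the law $(AU)(|\xi|,\cdot)$ conditioned on $\{\ell=y'\}$, where $y'=f(\ell(\xi))$. The conditioning event has mass
$$
(A\Lambda)(|\xi|,y')=(\Lambda P)(|\xi|,y')\ge\Lambda(|\xi|,\ell(\xi))\,P(\ell(\xi),y')>0
$$
almost surely. Since $\ell\circ F=f\circ\ell$ and $f$ is nondecreasing, $F$ is ancestral.

If $\xi\sim U(i,\cdot)$, then $y'$ has law $(\Lambda P)(i,\cdot)=(A\Lambda)(i,\cdot)$. This is the law of $\ell$ under $(AU)(i,\cdot)$, so $F(\xi)\sim(AU)(i,\cdot)$. Give each possible value of $F$ a rate equal to $c$ times its probability. Then $U\mathcal G=c(AU-U)=LU$.

**The example.** Take $N=3$, $\mu_1=1$, $\lambda_2=2$, $\mu_2=4$, and all other rates zero. Then
$$
LH_1=H_3-H_1,\qquad LH_2=0,\qquad LH_3=6(H_2-H_3).
$$
The dual exists. It jumps from $1$ to $3$ while $2$ is absorbing, so it is not monotone. ∎

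## 4. Local rules

Generators with a pathwise lookdown form a convex cone, since families of maps can be superposed. We also use the following observation.

$(*)$ If $\mathcal G$ commutes with permutations of the levels and $|\xi|$ jumps according to $L$, then $U\mathcal G=LU$.

Indeed, $(U\mathcal G)(i,\cdot)$ and $(LU)(i,\cdot)$ are permutation-invariant signed measures with the same image under $|\cdot|$.

**Lemma 5 (sorting).** Suppose each $F^{-1}(E_n)$ is empty or of the form $E_{A_n}$. Then there is a permutation $\pi$ of the levels such that $F\circ\pi$ is ancestral, with backward map $n\mapsto|A_n|$ (or $\Delta$ if the preimage is empty). Replacing $F$ by $F\circ\pi$ does not change $U\mathcal G$.

*Proof.* The preimages decrease in $n$, so the sets $A_n$ increase. Choose $\pi$ with $\pi([\,|A_n|\,])=A_n$ for all of them, and let it act by $(\pi\xi)_{\pi(k)}=\xi_k$. Then $\pi\xi\in E_{A_n}$ if and only if $\xi\in E_{|A_n|}$. Each $U(i,\cdot)$ is invariant under $\pi$. ∎

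The usual maps for neutral reproduction, selection and mutation are
$$
\xi_k\leftarrow\xi_j,\qquad \xi_k\leftarrow\xi_k\xi_{j_1}\cdots\xi_{j_m},\qquad \xi_k\leftarrow e.
$$
They occur at rates $r/2N$, $s_m/N^m$ and $u_e$ for each choice of indices. They satisfy the hypotheses of $(*)$ and Lemma 5. So the classical neutral, selective and mutation parts of (1) have pathwise lookdowns, which are $2$-, $(m+1)$- and $1$-local respectively.

**Lemma 6 (extension).** Let $K\le N$, and let $L'$ be a generator on $\{0,\dots,K\}$ with a pathwise lookdown. Define $L$ by letting every $K$-subset of the population change its number of ones from $k$ to $k'$ at rate $L'(k,k')$. Then $L$ has a $K$-local pathwise lookdown.

*Proof.* For each $K$-subset $J\subseteq[N]$ and each map $F$ of the given lookdown, let $F_J$ apply $F$ to the levels in $J$, taken in increasing order. Give $F_J$ rate $\rho_F$, and let $\mathcal G_J$ be the generator of these maps for fixed $J$. Since $J\cap[n]$ is an initial segment of $J$, each $F_J$ satisfies the hypothesis of Lemma 5. It remains to show that $U\sum_J\mathcal G_J=LU$.

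Let $\mathcal S_J$ be the generator that, at rate $L'(|\xi_J|,k')$ for each $k'\ne|\xi_J|$, replaces $\xi_J$ by a uniform configuration with $k'$ ones. Write $U'$ for the kernel $U$ on $K$ levels. Under $U(i,\cdot)$, given the coordinates outside $J$, the vector $\xi_J$ has law $U'(k,\cdot)$ for some $k$. Both $\mathcal G_J$ and $\mathcal S_J$ send this law to $(L'U')(k,\cdot)$. Hence $U\mathcal G_J=U\mathcal S_J$. Now apply $(*)$ to $\sum_J\mathcal S_J$. ∎

### The one-partner model

For the model of [1], the construction does not need Section 3. Consider two maps on three levels.

| $\xi$ | 000 | 001 | 010 | 100 | 011 | 101 | 110 | 111 |
|---|---|---|---|---|---|---|---|---|
| $F_-(\xi)$ | 000 | 000 | 000 | 110 | 011 | 110 | 110 | 111 |
| $F_+(\xi)$ | 000 | 000 | 011 | 101 | 011 | 101 | 101 | 111 |

Both are ancestral. We have $\hat F_-(2)=1$ and $\hat F_+(2)=3$, and all other values of $n$ are fixed.

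The six images of the configurations with a single $1$ are $000$ three times and each of $011,101,110$ once. The six images of the configurations with two ones are each of $011,101,110$ twice. So $F_-$ and $F_+$, each at rate $1$, represent the chain with $\lambda_1=\mu_1=1$ and no other jumps.

Apply both maps to every triple of levels at rate $\kappa/N^2$, as in Lemma 6. Add classical neutral reproduction with parameter $r+\kappa/N$. The up and down rates are then
$$
\frac{\kappa}{N^2}\,i\binom{N-i}2+\Big(r+\frac\kappa N\Big)\frac{i(N-i)}{2N}=\tfrac12 i(1-x)\big(r+\kappa(1-x)\big),
$$
as required. Backwards, the map $F_\pm$ on levels $h<j<k$ sends $n$ to $n\pm1$ exactly when $j\le n<k$. There are $\binom n2(N-n)$ such triples, which gives the pairwise branching rate of [1].

## 5. Proofs of Theorem 2(b), Theorem 2(c) and Theorem 1

The central second difference of $i^{\underline n}$ is $n(n-1)(i-1)^{\underline{n-2}}$. So a neutral chain has $LH_0=LH_1=0$ and, for $n\ge2$,
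$$
LH_n=\frac{\binom n2}{N-n+1}\,\varphi\,H_{n-1}.\tag{7}
$$
Since $H_1(i)\binom{i-1}k=\binom{N-1}kH_{k+1}(i)$, the case $n=2$ gives
$$
q(2,k+1)=\frac1{N-1}\binom{N-1}k d_k\qquad(2\le k\le N-1).\tag{8}
$$

**Proof of Theorem 2(b).** By (8), a dual can exist only if $d_k\ge0$ for all $k\ge2$. For the converse we decompose the chain into elementary ones.

For $3\le K\le N$, let $L'$ be the neutral chain on $K$ individuals with
$$
\varphi'(i)=(K-1-i)_+=K-1-i+\mathbf 1_{\{i=K\}}.
$$
At population size $K$ we have $(i-n+1)H_{n-1}=(K-n+1)H_n$ and $\mathbf 1_{\{i=K\}}H_{n-1}=H_K$. So (7) becomes
$$
L'H_n=t_n\big[(K-n)(H_{n-1}-H_n)+(H_K-H_n)\big],\qquad t_n=\frac{\binom n2}{K-n+1}.
$$
Thus $L'$ has a dual, which jumps either down by one or up to $K$. For $y<n$ we get $R(y,n)=S(n,y)\ge0$. For $y>n$ we get $R(y,n)=(t_{n+1}-t_n)\mathbf 1_{\{y<K\}}\ge0$. So (6) holds, and $L'$ has a pathwise lookdown by Section 3.

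Put $k=K-1$ and extend $L'$ to $N$ individuals by Lemma 6. The extension has up and down rates
$$
\frac12\sum_{|J|=K}|\xi_J|\,(K-1-|\xi_J|)_+=:\frac i2\,\varphi_k(i).
$$
Singling out one unfit member of $J$ shows that $\varphi_k(i)$ is the sum of $(k-1-j)_+$ over all $k$-subsets of the other $N-1$ individuals, where $j$ is the number of ones in the subset. Using $(k-1-j)_+=(k-j)-1+\mathbf 1_{\{j=k\}}$, we obtain
$$
\varphi_k(i)=(N-i)\binom{N-2}{k-1}-\binom{N-1}k+\binom{i-1}k .
$$
This differs from $\binom{i-1}k$ by an affine function, and it vanishes at $i=N-1$ and at $i=N$. Hence $\varphi-\sum_{k\ge2}d_k\varphi_k$ is affine and agrees with $\varphi$ at these two points. Therefore
$$
\varphi(i)=\varphi(N-1)\,(N-i)+\sum_{k=2}^{N-1}d_k\,\varphi_k(i).\tag{9}
$$
The first term is classical neutral reproduction. If all $d_k\ge0$ for $k\ge2$, then (9) is a nonnegative combination of chains with pathwise lookdowns. The $k$-th term is $(k+1)$-local. ∎

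**Proof of Theorem 2(c).** Suppose such a representation exists, and fix a level $k$. Let $m_F=|B|$ if $F^{-1}(E_{\{k\}})=E_B$, and let $m_F=\Delta$ if this preimage is empty. Applying $U\mathcal G=LU$ to $\mathbf 1_{E_{\{k\}}}$ gives
$$
0=LH_1=\sum_F\rho_F(H_{m_F}-H_1).
$$
Uniqueness in (4) forces $m_F=1$ for every $F$. So every coordinate of $F(\xi)$ is a fixed coordinate of $\xi$, and $F^{-1}(E_2)=E_B$ with $|B|\le2$. Hence $q(2,m)=0$ for $3\le m\le N$. By (8), $\varphi$ is affine, and so proportional to $N-i$.

Conversely, the maps $\xi_k\leftarrow\xi_j$ represent the classical model and have the stated property. ∎

**Proof of Theorem 1.** Put $\bar\kappa=\sum_m\kappa_m$. The neutral part of (1) has
$$
\varphi=(1-x)g(x)=(r+\bar\kappa)(1-x)-\kappa_1x+\sum_m c_mx^{m+1}.\tag{10}
$$
The coefficient $d_k$ is the $k$-th forward difference of $\varphi$ at $i=1$. Powers of $x$ have nonnegative differences, and $c_m\ge0$. So $d_k\ge0$ for $k\ge2$, and Theorem 2(b) applies. Superposing the lookdowns for selection and mutation from Section 4 gives a pathwise lookdown for (1).

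If $\kappa_m=0$ for $m>M$, then $d_k=0$ for $k>M+1$. This gives the locality claim.

For the rates, (7) and a direct computation of the other terms give
$$
LH_n=\frac{\binom n2(1-x)g(x)}{N-n+1}H_{n-1}+u_1n(H_{n-1}-H_n)-n\Big(u_0+\sum_ms_m(1-x^m)\Big)H_n.\tag{11}
$$
We also have $x^mH_n=\sum_jp^n_{m,j}H_{n+j}$, because both sides are the probability under $U(i,\cdot)$ that the levels in $[n]$ and $m$ uniformly drawn levels are all unfit. Inserting this and (10) into (11) gives the stated $q(n,n+j)$, and shows that $q(n,m)=0$ for $m<n-1$. Evaluating (11) at $i=n-1$ gives $q(n,n-1)$. Evaluating it at $i=N$ gives $q(n,\Delta)$. ∎

## 6. The infinite lookdown: (iii)⇒(iv) in Theorem 3

Assume (iii). Keep the notation $c_m$ and $\bar\kappa$, and note that $\sum_{m\ge k}c_m=\kappa_k$ and $\sum_mmc_m=\bar\kappa$.

Define two operations on $\xi\in\{0,1\}^{\mathbb N}$.

- $I_j^e$ inserts the letter $e$ at level $j$ and moves the letters at levels $\ge j$ up by one.
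- $D_j^m$ deletes the first $\min(m,\varrho)$ letters from level $j$ on and moves the rest down. Here $\varrho\ge0$ is the number of consecutive ones starting at level $j$.

The following events occur according to independent Poisson processes.

| index | rate | action |
|---|---|---|
| $i<j$ | $r$ | $I_j^{\xi_i}$ |
| $i<j$ | $\bar\kappa$ | $I_j^1$ if $\xi_i=1$ |
| $i<j$, $m\ge1$ | $c_m$ | $D_j^m$ if $\xi_i=1$ |
| $i<j$, $m\ge1$ | $\kappa_m$ | $D_j^m$ if $\xi_i=0$ |
| $j$, $m\ge1$ | $\sigma_m$ | $D_j^m$ |
| $j$, $e\in\{0,1\}$ | $\theta_e$ | $I_j^e$ |

Call $j$ the *level* of the event. An event does not change the levels below its own. The events of level at most $M$ have finite total rate. However, deletions bring letters down from arbitrarily high levels, so the existence of the flow needs proof.

### Step 1. A backward chain of words

For a finite word $w$ of length $n$, let $\langle w\rangle$ be the set of sequences beginning with $w$. Under an event of level $j>n$, the preimage of $\langle w\rangle$ is $\langle w\rangle$. For $j\le n$, the preimages are as follows.

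- Under $I_j^e$, the preimage is empty if $w_j\ne e$. Otherwise it is $\langle w'\rangle$, where $w'$ is $w$ with its $j$-th letter removed.
- Let $w^{(k)}$ be $w$ with $k$ ones inserted just before its $j$-th letter. Under $D_j^m$, the preimage is $\langle w^{(m)}\rangle$ if $w_j=1$. It is the disjoint union of $\langle w^{(0)}\rangle,\dots,\langle w^{(m)}\rangle$ if $w_j=0$.
- In an event indexed by $i<j$, level $i$ is unchanged. So we may substitute $w_i$ for $\xi_i$ and apply these rules.

Reading the events backwards from a fixed time therefore defines, up to explosion, a Markov chain $(\mathcal W_s)$. Its states are finite sets of words with disjoint cylinders. Each state has finite jump rate, and no word produces a word with more zeros. Write $\Omega$ for the generator.

Let $f(w)=f(a,z)$ depend only on the numbers $a$ of ones and $z$ of zeros in $w$, and set $f(\mathcal W)=\sum_{w\in\mathcal W}f(w)$. Then $\Omega f(\mathcal W)=\sum_{w\in\mathcal W}\Omega f(\{w\})$. Write $f_k=f(a+k,z)$ and $f^-=f(a,z-1)$. By the preimage rules, $\Omega f(\{w\})$ is the sum of the following terms, one for each pair $i<j\le n$ and one for each level $j\le n$:
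$$
\begin{array}{ll}
w_i=w_j=1:&(r+\bar\kappa)(f_{-1}-f_0)+\sum_mc_m(f_m-f_0),\\[3pt]
w_i\ne w_j:&-rf_0+\sum_m\kappa_m(f_m-f_0),\\[3pt]
w_i=w_j=0:&r(f^--f_0)+\sum_m\kappa_m(f_1+\dots+f_m),\\[3pt]
w_j=1:&\theta_1(f_{-1}-f_0)-\theta_0f_0+\sum_m\sigma_m(f_m-f_0),\\[3pt]
w_j=0:&\theta_0(f^--f_0)-\theta_1f_0+\sum_m\sigma_m(f_1+\dots+f_m).
\end{array}\tag{12}
$$
The second line is immediate for $(w_i,w_j)=(0,1)$. For $(w_i,w_j)=(1,0)$ the rules give $-(r+\bar\kappa)f_0+\sum_mc_m(f_1+\dots+f_m)$. This is the same expression, because $\sum_{m\ge k}c_m=\kappa_k$.

### Step 2. The backward chain does not explode

Choose $n_k\ge2^k$ with $\sum_mm(\kappa_m+\sigma_m)\min(m/n_k,1)\le2^{-k}$, and put
$$
V(n)=1+\sum_{k\ge1}\min(n/n_k,1).
$$
Then $V\ge1$ is concave, nondecreasing and unbounded, and
$$
\Gamma:=\sum_mm(\kappa_m+\sigma_m)V(m)<\infty .
$$
For $n\ge1$ let $v=V(n)-V(n-1)$. Concavity gives
$$
nv\le V(n),\qquad V(n+k)-V(n)\le kv,\qquad V(n+k)\le2V(n)V(m)\quad(k\le m).
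$$

Apply (12) to $f(a,z)=V(a+z)$.

- A term from the first line is at most $v(-\bar\kappa+\sum_mmc_m)=0$.
- A term from the second or fourth line is at most $\Gamma v$. There are at most $n(z+1)$ such terms.
- A term from the third or fifth line is at most $2\Gamma V(n)$. There are $z(z+1)/2$ such terms.

Hence $\Omega f(\{w\})\le\Gamma(z+1)^2V(n)$.

Start the chain from a word with $z_0$ zeros. Then $\Omega f\le Cf$ on all reachable states, with $C=\Gamma(z_0+1)^2$. Each set $\{\mathcal W:f(\mathcal W)\le K\}$ is finite, and $e^{-Cs}f(\mathcal W_s)$, stopped on leaving it, is a supermartingale. So the chain leaves this set by time $t$ with probability at most $e^{Ct}f(\mathcal W_0)/K$. Letting $K\to\infty$ proves non-explosion.

### Step 3. The flow and the pathwise duality

Almost surely, for every word $w$ and every rational $t$, the backward chain started from $\{w\}$ at time $t$ makes finitely many jumps before reaching time $0$. This extends to all real $t$: choose a rational $t'>t$ such that $(t,t']$ contains no event of level at most the length of $w$.

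Let $\Phi^M_{s,t}$ be the composition of the finitely many events of level at most $M$ in $(s,t]$. Once $M$ exceeds the length of every word visited by the backward chain,
$$
(\Phi^M_{t-s,t})^{-1}\langle w\rangle=\bigcup_{w'\in\mathcal W_s}\langle w'\rangle\qquad(0\le s\le t).\tag{13}
$$
So each coordinate of $\Phi^M_{s,t}(\xi)$ is eventually constant in $M$, uniformly in $\xi$. The limit $\Phi_{s,t}$ also satisfies (13). It inherits the flow property, because the preimage of a cylinder is a finite union of cylinders, whose own preimages stabilise. It is a fixed function of the marks in $(s,t]$, so its increments are stationary and independent.

Now take $w=1^n$, so that $\langle w\rangle=E_n$. By the preimage rules, $\mathcal W_s$ is always either a single word $1^{Z_s}$ or empty; in the latter case set $Z_s=\Delta$. Then (13) is exactly (P). The chain $Z$ jumps from $n$ to
$$
n-1\ \text{ at rate }(r+\bar\kappa)\tbinom n2+\theta_1n,\qquad
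n+m\ \text{ at rate }c_m\tbinom n2+\sigma_mn,\qquad
\Delta\ \text{ at rate }\theta_0n .
$$

### Step 4. Exchangeability and the frequency process

Let $\beta_x$ be the Bernoulli$(x)$ product measure. Put $p_w(x)=\beta_x\langle w\rangle=x^a(1-x)^z$ and $p_{\mathcal W}=\sum_{w\in\mathcal W}p_w$. Since the cylinders are disjoint, $0\le p_{\mathcal W}\le1$.

Fix $0<x<1$ and apply (12) to $f(w)=p_w(x)$. Then $f_k=x^kf_0$ and $f^-=f_0/(1-x)$. By (2), (10) and the formula for $b$, the five lines of (12), divided by $f_0$, equal
$$
\frac{1-x}x\,g(x),\qquad -g(x),\qquad \frac x{1-x}\,g(x),\qquad \frac{b(x)}x,\qquad -\frac{b(x)}{1-x}.
$$
Let $\varepsilon_j=1/x$ if $w_j=1$, and $\varepsilon_j=-1/(1-x)$ if $w_j=0$. The first three values are $x(1-x)g\,\varepsilon_i\varepsilon_j$, and the last two are $b\,\varepsilon_j$. On the other hand,
$$
p_w'=p_w\sum_j\varepsilon_j,\qquad \tfrac12p_w''=p_w\sum_{i<j}\varepsilon_i\varepsilon_j .
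$$
Therefore
$$
(\Omega\,p_{\,\cdot}(x))(\mathcal W)=(\mathcal Lp_{\mathcal W})(x).\tag{14}
$$
By continuity, (14) holds on $[0,1]$.

Put $h(t,\mathcal W)=\mathbb E_x[p_{\mathcal W}(X_t)]$. Itô's formula and (14) give $\partial_th=\Omega h$. Here $\Omega$ and $\mathbb E_x$ may be interchanged, because the jump rate of each state is finite and $p$ is bounded. By Step 2, $s\mapsto h(t-s,\mathcal W_s)$ is a bounded local martingale on $[0,t]$, hence a martingale. With (13), this gives, for $\xi_0\sim\beta_x$,
$$
\mathbb P\big(\Phi_{0,t}(\xi_0)\in\langle w\rangle\big)=\mathbb E[p_{\mathcal W_t}(x)]=\mathbb E_x[p_w(X_t)].
$$
So $\Phi_{0,t}(\xi_0)$ has the exchangeable law $\int\beta_y\,\mathbb P_x(X_t\in dy)$. The measure $\beta_y$ is carried by the sequences of frequency $y$. The Rogers–Pitman criterion now shows that the frequency process has the finite-dimensional distributions of $X$. ∎

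## 7. The remaining implications of Theorem 3, and Corollary 4

**(iv)⇒(i).** Take probabilities in (P) with $s=t$ and $\xi\sim\beta_x$, and use de Finetti's theorem.

**(iii)⇒(ii).** Let $L_N$ be $N$ times the generator of (1), with $s_m=\sigma_m/N$ and $u_e=\theta_e/N$. It has a dual by Theorem 1. The convergence follows from (11).

**(i) or (ii) ⇒ (iii).** Fix $n$. In either case, $\mathcal Lx^n$ is the pointwise limit on $(0,1)$, as $k\to\infty$, of functions
$$
\sum_{m\ne n}a_{k,m}h_{k,m}(x)-a_kh_{k,n}(x),
$$
where
$$
a_{k,m}\ge0,\qquad \sum_{m\ne n}a_{k,m}\le a_k,\qquad 0\le h_{k,m}(x)\le x^m,\qquad h_{k,m}(x)\to x^m.
$$
Under (i), use $k(\mathbb E_x[X_{1/k}^n]-x^n)$, with $a_{k,m}=k\,\mathbb P_n(Z_{1/k}=m)$ and $h_{k,m}(x)=x^m$. Under (ii), use (4), with $h_{k,m}(x)=H_m(\lfloor Nx\rfloor)$ for $m\le N$ and $h_{k,m}=0$ otherwise.

The sequence $(a_k)$ is bounded. If it were not, we could divide by $a_k$ and pass to a subsequence along which $a_k\to\infty$ and all ratios $a_{k,m}/a_k$ converge. Dominated convergence would then give $x^n=\sum_{m\ne n}\gamma_mx^m$ on $(0,1)$ with $\gamma_m\in[0,1]$. This contradicts the uniqueness of power series coefficients.

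Passing to a subsequence along which $a_k$ and all $a_{k,m}$ converge, we conclude:

> For each $n$, $\mathcal Lx^n$ is a power series with absolutely summable coefficients, all nonnegative except possibly that of $x^n$.

For $n=1$ this says $b=\sum_kb_kx^k$ with $b_k\ge0$ for $k\ne1$. So $b$ has the form in (iii), with $\theta_1=b_0$, $\theta_0=-b(1)$ and $\sigma_m=b_{m+1}$.

Next, $\alpha(x):=x(1-x)g(x)=\mathcal Lx^2-2xb$ is a power series $\sum_k\alpha_kx^k$ with absolutely summable coefficients. For $k\ge3$, the coefficient of $x^{n+k-2}$ in $\mathcal Lx^n$ is
$$
\tbinom n2\alpha_k+nb_{k-1}\ge0 .
$$
Letting $n\to\infty$ gives $\alpha_k\ge0$. Put $c_m=\alpha_{m+2}$. Since $\alpha(0)=\alpha(1)=0$, we have $\alpha(x)=\alpha_1x(1-x)-\sum_mc_mx^2(1-x^m)$, and so
$$
g(x)=\alpha_1-\sum_{k\ge1}\kappa_kx^k,\qquad \kappa_k:=\sum_{m\ge k}c_m .
$$
The $\kappa_k$ are nonnegative and nonincreasing. Since $g\ge0$, letting $x\uparrow1$ gives $r:=\alpha_1-\sum_k\kappa_k\ge0$. This is (2).

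So far we have used only the continuity of $g$ and $b$. Finally, $g'$ and $b'$ are bounded, so letting $x\uparrow1$ in their series gives $\sum_mm(\kappa_m+\sigma_m)<\infty$. ∎

**Proof of Corollary 4.** By (7), the generators of the neutral chains, multiplied by $N$, satisfy (ii) with $b=0$. The argument just given applies, except for its last step. ∎
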